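\documentclass[12pt]{amsart}
\usepackage{amssymb}
\allowdisplaybreaks

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\al}{\alpha}
\newcommand{\De}{\Delta}
\newcommand{\pa}{\partial}
\newcommand{\wti}{\widetilde}
\newcommand{\Har}{\mathcal H}
\newcommand{\HH}{\mathrm H}
\newcommand{\Vir}{\mathrm{Vir}}
\DeclareMathOperator{\Cur}{Cur}
\DeclareMathOperator{\Vect}{Vect}
\DeclareMathOperator{\Cas}{Cas}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{df}{Definition}[section]
\newtheorem{ex}{Example}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Cohomology of simple conformal algebras]
{Harmonic Cochains and the Cohomology of Simple Conformal Algebras}
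\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section*{Introduction}

A finite simple Lie conformal algebra is either the Virasoro algebra
$\Vir$ or the current algebra $\Cur\g$ of a simple Lie algebra $\g$
\cite{DK}. Its non-trivial finite irreducible modules are modules of
densities in the first case and current modules in the second \cite{CK}.
The main result of Bakalov, Kac and Voronov
\cite[Theorems 7.1, 7.2, 8.1, 8.2]{BKV} determines the cohomology of
these algebras with coefficients in these modules and in $\CC$. Their
proof is a reduction to two substantial theorems, which they quote. One
is Goncharova's theorem \cite{Go} on vector fields with a double zero,
which enters through \cite{FF,F}. The other is the affine version of
Kostant's theorem \cite{Ko1}, due to Garland and Lepowsky \cite{Ga,GL}.

Here we give a short proof of the whole result, including these two
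theorems. The principal new step is a proof of Goncharova's theorem from
two opposite inequalities. Let $x$ be a harmonic cochain of weight $w$,
let $c_m$ be the last generator occurring in it, and let $y$ be the
coefficient of $c_m$. We show that
\[
w\le\frac{(m+1)(m+2)}6,
\qquad
\|d^*y\|^2=m\Bigl(w-\frac{(m+1)(m+2)}6\Bigr)\|y\|^2 .
\]
Hence the first inequality is an equality and $y$ is harmonic. The
pentagonal numbers now appear by induction.

The simplest complete proof of Goncharova's theorem known to us, and the
closest to ours, is Weinstein's \cite{W}. He constructs a basis of the
entire complex, indexed by a partially ordered set of marked partitions.
A straightening algorithm shows that it spans, a generalization of
Sylvester's identity shows that it is independent, and a spectral
sequence gives the cohomology. Harmonic cochains were brought into the
problem by Gelfand, Feigin and Fuchs \cite{GFF}, who sought the whole
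spectrum of the Laplace operator. Their construction of eigenvectors is
defective, and is repaired in \cite{W} by means of the same basis. We take
the inner product from \cite{GFF} and the relations \eqref{rel} from
\cite{W}, but need no special basis, no count of marked partitions, no
spectral sequence and no spectrum. (Weinstein's method also treats zeros
of higher order, which play no role in \cite{BKV}.)

For currents the gain is more modest. The formula for the Laplace operator
is Garland's \cite{Ga}. It is proved in \cite[\S3.4]{Ku} for Kac--Moody
algebras and in \cite{Ki} with semi-infinite forms; we check it directly on
a product of two generators. As in \cite{Ko1}, the cohomology is then
described by the monomials for which a Casimir inequality is an equality.
We find them by inserting or deleting one factor, and state the answer in
the language of alcoves, following \cite{Ko2}. No Kac--Moody theory is
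used.

One clause of \cite[Theorem 8.2]{BKV}, the vanishing of cohomology for
infinite-dimensional irreducible $\g$-modules, is false. We give a
counterexample (Remark~\ref{false}) and a formula valid for every
$\g$-module. All other assertions of the four theorems are proved as
stated.

The plan is the following. Section~\ref{s1} fixes the notation and
translates conformal cochains into Lie algebra cochains.

Section~\ref{s2} contains the proof of Goncharova's theorem
(Theorem~\ref{gon}).

Section~\ref{s3} treats $\Vir$, first with trivial coefficients
(Theorem~\ref{virtriv}) and then with coefficients in densities
(Theorem~\ref{virmod}).

Section~\ref{s4} does the same for $\Cur\g$ (Theorems~\ref{curtriv} and
\ref{curmod}).

The only results we quote are Euler's pentagonal identity, Shapiro's lemma,
and textbook facts on semisimple Lie algebras and alcoves. Each is stated
where it is used. The ground field is $\CC$, and $\la^{(m)}=\la^m/m!$.
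Theorem numbers in \cite{BKV} refer to the version dated August 6, 1998.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries on the basic and reduced complexes}\label{s1}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $A$ be a Lie conformal algebra and $M$ a conformal $A$-module.

\begin{df}[\cite{BKV}]
The space $\wti C^n(A,M)$ consists of the linear maps
$\gamma\colon A^{\otimes n}\to M[\la_1,\dots,\la_n]$ which are
skew-symmetric in the pairs $(a_i,\la_i)$ and get multiplied by $-\la_i$
when $a_i$ is replaced by $\pa a_i$. With the differential
\begin{multline*}
(d\gamma)_{\la_1,\dots,\la_{n+1}}(a_1,\dots,a_{n+1})
=\sum_i(-1)^{i+1}{a_i}_{\la_i}\gamma_{\dots}(\dots)\\
+\sum_{i<j}(-1)^{i+j}
\gamma_{\la_i+\la_j,\dots}([{a_i}_{\la_i}a_j],\dots),
\end{multline*}
where the dots stand for the remaining arguments, these spaces form the
\emph{basic complex}. The operator $\pa=\pa_M+\sum\la_i$ commutes with $d$,
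and its cokernel is the \emph{reduced complex}. The two cohomologies are
written $\wti\HH^\bullet(A,M)$ and $\HH^\bullet(A,M)$.
\end{df}

The \emph{annihilation algebra} $A_-$ is spanned by symbols $a_{(m)}$,
$m\ge0$, linear in $a\in A$. In terms of
$a_\la=\sum_m\la^{(m)}a_{(m)}$, its defining relations and its bracket are
\begin{equation}\label{ann}
(\pa a)_\la=-\la a_\la,\qquad [a_\la,b_\mu]=[a_\la b]_{\la+\mu}.
\end{equation}
It acts on $M$ so that $a_\la v$ is the given $\la$-action. For a
Chevalley--Eilenberg cochain $\beta$ of $A_-$, put
\[
\gamma_{\la_1,\dots,\la_n}(a_1,\dots,a_n)
=\beta({a_1}_{\la_1},\dots,{a_n}_{\la_n}),
\]
and call $\beta$ \emph{continuous} if all these series are polynomials. By
the first formula in \eqref{ann}, $\beta\mapsto\gamma$ is a bijection from
continuous cochains onto $\wti C^n(A,M)$. By the second, it respects the
differentials. This proves the identification \cite[Theorem 6.1]{BKV}
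\[
\wti C^\bullet(A,M)=C^\bullet(A_-,M).
\]
Lie algebra cochains are continuous unless we say otherwise. The action of
an element $X$ on cochains is given by Cartan's formula
$\theta(X)=d\iota(X)+\iota(X)d$, where $\iota(X)$ is the contraction. In
particular, it is zero on cohomology.

\begin{ex}
For $\Vir=\CC[\pa]L$, $[L_\la L]=(\pa+2\la)L$, the annihilation algebra is
the algebra $\Vect\CC$ of polynomial vector fields. It has the basis
\[
e_n=L_{(n+1)}=-t^{n+1}\pa_t\quad(n\ge-1),\qquad [e_a,e_b]=(a-b)e_{a+b}.
\]
We write $\Vect_k\CC$ for the span of the $e_n$ with $n\ge k$, and $c_n$
for the dual basis. The modules of densities are $M_{\De,\al}=\CC[\pa]v$,
where $L_\la v=(\pa+\al+\De\la)v$.
\end{ex}

\begin{ex}
For $\Cur\g=\CC[\pa]\otimes\g$, $[a_\la b]=[a,b]$, the annihilation algebra
is $\g[t]$. A $\g$-module $U$ gives the current module
$M_U=\CC[\pa]\otimes U$, where $a_\la u=au$.
\end{ex}

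\begin{lm}\label{triv}
If $\pa$ acts by zero on $\wti\HH^\bullet(A,\CC)$, then
\[
\HH^q(A,\CC)\simeq\wti\HH^q(A,\CC)\oplus\wti\HH^{q+1}(A,\CC),\qquad q\ge0.
\]
\end{lm}

\begin{proof}
The basic complex is the direct sum of the subcomplexes $\CC$ and
$P=\wti C^{>0}$. The operator $\pa$ is zero on $\CC$ and injective on $P$.
Apply the long exact sequence of
$0\to P\xrightarrow{\pa}P\to P/\pa P\to0$.
\end{proof}

Suppose that a complex is an orthogonal sum of finite-dimensional
complexes with Hermitian inner products. Its \emph{Laplace operator}
$\square=dd^*+d^*d$ is diagonalizable, non-negative and homotopic to zero.
So its cohomology is the space $\ker\square=\ker d\cap\ker d^*$ of
\emph{harmonic} cochains.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Cohomology of vector fields with a double zero}\label{s2}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The complex $C^\bullet(\Vect_1\CC,\CC)$ is the exterior algebra $B$ on
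$c_1,c_2,\dots$, and its differential is the odd derivation
\[
dc_n=u_n:=\sum_{a<b,\ a+b=n}(b-a)\,c_ac_b .
\]
In this section all generators have positive indices; in particular,
$u_1=u_2=0$. Give $c_n$ the \emph{weight} $n$. Then $d$ preserves weights,
and each weight space is finite-dimensional. Declare the monomials
orthonormal, and put
\[
p(m)=\frac{(m+1)(m+2)}6,\qquad\text{so that}\qquad p(m)-m=p(m-3).
\]

\subsection{The upper bound}

For $m\ge-2$, let $I_m\subset B$ be the ideal generated by the $c_n$ and
$u_n$ with $n>m$. It is stable under $d$.

\begin{lm}\label{upper}
The ideal $I_m$ contains every element of weight $w>p(m)$.
\end{lm}

\begin{proof}
For $m\le0$ the ideal contains all the generators, and the claim is clear.
Let $m\ge1$, and let $\equiv$ denote congruence modulo $I_m$. We first show
that
\begin{equation}\label{near}
c_mc_n\equiv c_mu_n\equiv0\qquad\text{for } m-2\le n\le m .
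\end{equation}
The first product is handled by $c_m^2=0$ and
$0\equiv u_{m+n}\equiv(m-n)c_nc_m$. For the second we use the relation
\begin{equation}\label{rel}
\sum_{a+b=N}f(a)\,c_au_b=0,
\end{equation}
which holds if $f=1$ or if $f$ is a monic cubic whose roots add up to $N$.
Indeed, for $i+j+k=N$ the coefficient of $c_ic_jc_k$ is
\[
f(i)(k-j)-f(j)(k-i)+f(k)(j-i).
\]
This vanishes if $\deg f\le1$, and such a cubic differs from
$(s-i)(s-j)(s-k)$ by a polynomial of degree at most $1$.

Take $N=m+n$; we may assume $n\ge3$. Modulo $I_m$, only the terms with
$n\le a\le m$ remain in \eqref{rel}. If $n=m$, choose $f=1$. If $n<m$,
choose the cubic with roots $m-1$, $m-2$, $n-m+3$, for which
$f(m)=2(2m-n-3)>0$. In both cases we get $c_mu_n\equiv0$.

By \eqref{near}, $c_mI_{m-3}\subset I_m$. Applying $d$ gives
$u_mI_{m-3}\subset I_m$. Now let $z$ have weight $w>p(m)$, and use
induction on $m$. Since $w>p(m-1)$, we have $z\in I_{m-1}$, so
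$z\equiv c_mz'+u_mz''$ with $z',z''$ of weight $w-m>p(m-3)$. Then
$z',z''\in I_{m-3}$, and $z\equiv0$.
\end{proof}

\subsection{The lower bound}

The adjoint of left multiplication by $c_n$ is the contraction
$\iota_n=\iota(e_n)$. The adjoint of multiplication by $u_n$ is
\begin{equation}\label{ustar}
u_n^*=\frac12\sum_{a+b=n}(b-a)\,\iota_b\iota_a=d^*\iota_n+\iota_nd^* ,
\end{equation}
where the second expression comes from the Leibniz rule.

\begin{lm}\label{lower}
Let $x\ne0$ be a harmonic cochain of weight $w>0$, and let $m$ be the
largest index for which $y=\iota_mx\ne0$. Then $w=p(m)$, and $y$ is
harmonic.
\end{lm}

\begin{proof}
Since $d^*x=0$, formula \eqref{ustar} gives
\begin{equation}\label{kill}
u_m^*x=d^*y,\qquad \iota_nx=u_n^*x=0\quad\text{for } n>m.
\end{equation}
Thus $x$ is orthogonal to $I_m$, and $w\le p(m)$ by Lemma~\ref{upper}.

Evaluating the derivation $\theta_b=d\iota_b+\iota_bd$ on the generators,
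we find
\[
\theta_b=\sum_{k\ge1}(k-b)\,c_k\iota_{k+b}.
\]
In particular, $dy=\theta_mx=0$. Also
\[
[d,\iota_b\iota_a]=\theta_b\iota_a-\iota_b\theta_a
=\theta_b\iota_a-\theta_a\iota_b-(b-a)\iota_{a+b}.
\]
Multiply this by $(b-a)/2$, sum over $a+b=m$, and apply it to $x$. Since
$\frac12\sum_{a+b=m}(b-a)^2=\binom m3$, the result is
\begin{equation}\label{comm}
dd^*y=[d,u_m^*]x
=\sum_{k\ge1}c_k\sum_{a=1}^{m-1}f_k(a)\,\iota_{m+k-a}\iota_ax-\binom m3y,
\end{equation}
where $f_k(a)=(m-2a)(k-m+a)$.

The polynomial $f_k$ is quadratic, so $f_k(a)-f_k(b)$ is a constant multiple
of $b-a$ on the line $a+b=m+k$. Hence the complete sum
$\sum_{a+b=m+k}f_k(a)\iota_b\iota_a$ is a multiple of $u_{m+k}^*$. By
\eqref{kill} it annihilates $x$, and so does each of its terms with $a>m$.
The inner sum in \eqref{comm} is therefore minus the term with $a=m$, that
is, $-f_k(m)\iota_ky=mk\,\iota_ky$. As $\sum_kkc_k\iota_ky=(w-m)y$, we obtain
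\[
dd^*y=\Bigl(m(w-m)-\binom m3\Bigr)y=m\bigl(w-p(m)\bigr)y .
\]
So $\|d^*y\|^2=m(w-p(m))\|y\|^2\le0$, which forces $d^*y=0$ and $w=p(m)$.
\end{proof}

\subsection{Pentagonal numbers}

\begin{thm}[Goncharova]\label{gon}
The component of weight $w$ of $\HH^q(\Vect_1\CC,\CC)$ has dimension $1$ if
$w=(3q^2\pm q)/2$, and is zero otherwise.
\end{thm}

\begin{proof}
The two weights are $p(3q-2)$ and $p(3q-1)$. Let $\Har^q_w$ be the space of
harmonic $q$-cochains of weight $w$. We show by induction on $q$ that it has
dimension at most $1$ for these weights and vanishes for all others. This is
clear for $q=0$. Note that $p$ is injective on the integers $\ge-2$, except
that $p(-2)=p(-1)$.

Let $q\ge1$ and $\Har^q_w\ne0$. By Lemma~\ref{lower}, $w=p(m)$ for a unique
$m\ge1$, and $\iota_m$ embeds $\Har^q_w$ in $\Har^{q-1}_{p(m-3)}$. Hence
$\dim\Har^q_w=1$, and $m-3$ is $3q-5$ or $3q-4$. This completes the
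induction.

The Euler characteristic in weight $w$ is the coefficient of $z^w$ in
Euler's pentagonal identity \cite[Chapter 1]{A}
\[
\prod_{n\ge1}(1-z^n)
=1+\sum_{q\ge1}(-1)^q\bigl(z^{(3q^2-q)/2}+z^{(3q^2+q)/2}\bigr).
\]
Each of these weights belongs to only one $q$, so the corresponding space
$\Har^q_w$ is non-zero.
\end{proof}

\begin{ex}
The harmonic $2$-cochains are spanned by $c_1c_4-3c_2c_3$ and
$c_2c_5-3c_3c_4$, of weights $p(4)=5$ and $p(5)=7$. Up to sign, the
coefficients of their last generators are the harmonic cochains $c_1$ and
$c_2$.
\end{ex}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Cohomology in the Virasoro case}\label{s3}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The basic complex $\wti C^\bullet(\Vir,\CC)$ is the exterior algebra
$\wti B=\bigwedge(c_{-1},c_0)\otimes B$. The cochain $c_n$ corresponds to
the polynomial $\la^{(n+1)}$, so multiplication by $\sum\la_i$ is the even
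derivation $Dc_n=(n+2)c_{n+1}$. Let $E$ be the weight operator of $B$.
Extend $E$ and the differential $d$ of $B$ to derivations of $\wti B$ that
annihilate $c_{-1}$ and $c_0$. Evaluation on the generators shows that the
differential of $\wti B$ is
\begin{equation}\label{dW}
\wti d=d+c_0E+c_{-1}D .
\end{equation}

\subsection{Trivial coefficients}

\begin{thm}\label{virtriv}
The space $\wti\HH^q(\Vir,\CC)$ is one-dimensional for $q=0,3$, and
$\HH^q(\Vir,\CC)$ is one-dimensional for $q=0,2,3$. In all other degrees
they vanish.
\end{thm}

\begin{proof}
We use the classical argument of Gelfand and Fuchs, see \cite{F}. Since
$\theta(e_0)c_n=nc_n$, only the monomials whose indices add up to zero
contribute. These are $1$, $c_0$, $c_{-1}c_1$ and $c_{-1}c_0c_1$, and
$\wti dc_0=2c_{-1}c_1$. This gives the basic cohomology. The operator
$\pa=D$ raises the sum of the indices, so Lemma~\ref{triv} applies.
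\end{proof}

\subsection{Coefficients in densities}

Let $U_\De$ be the one-dimensional $\Vect_0\CC$-module on which $e_0$ acts
by $\De$ and $\Vect_1\CC$ by zero.

\begin{thm}\label{virmod}
\begin{enumerate}
\item If $\al\ne0$, then $\HH^\bullet(\Vir,M_{\De,\al})=0$.
\item For every $q$,
\[
\HH^q(\Vir,M_{\De,0})\simeq
\HH^q(\Vect_0\CC,U_{\De-1})\oplus\HH^{q-1}(\Vect_0\CC,U_{\De-1}).
\]
\item If $\De=1-(3r^2\pm r)/2$ for an integer $r\ge0$, then
\[
\dim\HH^q(\Vir,M_{\De,0})=
\begin{cases}
2&\text{for } q=r+1,\\ 1&\text{for } q=r,\ r+2,\\ 0&\text{otherwise.}
\end{cases}
\]
For all other $\De$ the cohomology vanishes.
\item For every $q$,
\[
\dim\HH^q(\Vir,M_{\De,0})
=\dim\HH^q(\Vect\CC,\CC[t,t^{-1}](dt)^{1-\De}).
\]
Here the module on the right is not conformal, and all cochains are allowed.
\end{enumerate}
\end{thm}

\begin{proof}
The basic complex is $\wti B\otimes\CC[\pa_M]v$. The operator
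$\pa=\pa_M+D$ is monic in $\pa_M$, so it is injective and its cokernel is
identified with $\wti B\otimes v$. The differential of $x\otimes v$ is
\[
\wti dx\otimes v+c_{-1}x\otimes(\pa_M+\al)v+\De\,c_0x\otimes v .
\]
In the cokernel, $c_{-1}x\otimes\pa_Mv$ equals
$-D(c_{-1}x)\otimes v=-(c_0x+c_{-1}Dx)\otimes v$. By \eqref{dW}, the reduced
complex is therefore $\wti B$ with the differential
\begin{equation}\label{red}
d+\al\,c_{-1}+c_0(E+\De-1).
\end{equation}

1. The anticommutator of \eqref{red} with $\iota(e_{-1})$ is $\al$.

2. For $\al=0$ the complex is the tensor product of $\bigwedge(c_{-1})$,
with zero differential, and of
$\bigwedge(c_0)\otimes B=C^\bullet(\Vect_0\CC,U_{\De-1})$.

3. The anticommutator of \eqref{red} with $\iota(e_0)$ is $E+\De-1$. So only
the weight $1-\De$ contributes, and for $\al=0$ the differential in that
weight is $d$. Thus
\begin{equation}\label{vect0}
\HH^\bullet(\Vect_0\CC,U_{\De-1})
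={\textstyle\bigwedge}(c_0)\otimes\HH^\bullet(\Vect_1\CC,\CC)_{1-\De}.
\end{equation}
Now apply Part 2 and Theorem~\ref{gon}.

4. Let $F=\CC[t,t^{-1}](dt)^{1-\De}$ and $F_+=\CC[t](dt)^{1-\De}$. The class
of $t^{-1}(dt)^{1-\De}$ generates $F/F_+$ freely over $\CC[e_{-1}]$, has
$e_0$-eigenvalue $\De$, and is annihilated by $\Vect_1\CC$. Hence there is
an exact sequence of $\Vect\CC$-modules
\begin{equation}\label{ses}
0\to F_+\to F\to M_{\De,0}\to0 .
\end{equation}
By Cartan's formula, only the $e_0$-invariant cochains matter. With values
in $M_{\De,0}$ they are automatically continuous. With values in $F_+$ they
are the same as with values in $\CC[[t]](dt)^{1-\De}$. The latter module is
coinduced from its fibre $U_{\De-1}$ at $t=0$, by Taylor's formula. Shapiro's
lemma states that the cohomology of a coinduced module is that of the
subalgebra with coefficients in the original module \cite[\S1.5]{F}. So
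$\HH^\bullet(\Vect\CC,F_+)$ is given by \eqref{vect0}.

On the basic complex of $M_{\De,0}$, the injective operator $\pa$ equals
$\theta(e_{-1})$ and so is zero on cohomology. For this module we therefore
have $\dim\HH^q=\dim\wti\HH^q+\dim\wti\HH^{q+1}$ for all $q\in\ZZ$. By
Part 3, both ends of \eqref{ses} have zero cohomology unless
$\De=1-(3r^2\pm r)/2$. In that case $F_+$ has one class in each of the
degrees $r,r+1$, and $M_{\De,0}$ has one in each of the degrees $r+1,r+2$.
The connecting maps vanish for degree reasons, and $F$ has the dimensions
listed in Part 3.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Cohomology in the current case}\label{s4}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{The Laplace operator}

Let $\g$ be a finite-dimensional semisimple Lie algebra with Killing form
$(\cdot,\cdot)$. Choose a basis $z_a$ of a compact real form with
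$(z_a,z_b)=-\delta_{ab}$. The tensor $\Omega=\sum z_a\otimes z_a$ is
invariant, and the Casimir element $\Cas=-\sum z_a^2$ acts on $\g$ by $1$.

In this section $B=\bigwedge(t\g[t])$, and $E$ is the operator of total
degree in $t$. The pairing $(xt^m,yt^n)=\delta_{mn}(x,y)$ identifies the
$\g$-module $B$ with $C^\bullet(t\g[t],\CC)$. Declare the monomials in the
$z_at^n$ orthonormal. Then $d^*$ is the boundary operator of Lie algebra
homology:
\begin{equation}\label{bd}
d^*(X\wedge\omega)=X\cdot\omega-X\wedge d^*\omega,\qquad X\in t\g[t],
\end{equation}
where the dot is the adjoint action. Both $d$ and $d^*$ commute with $\g$.

\begin{lm}[Garland's formula]\label{gar}
On $B$ we have $\square=\frac12(E-\Cas)$.
\end{lm}

\begin{proof}
As differential operators on an exterior algebra, $d$ and $d^*$ have orders
$1$ and $2$. So their anticommutator has order at most $2$, as does
$E-\Cas$. It is therefore enough to compare the two sides on products of at
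most two generators. Both vanish on $1$.

Identify $X\wedge Y$ with
$X\otimes Y-Y\otimes X\in(\g\otimes\g)[t_1,t_2]$, and let $x_1,x_2$ denote
the actions of $x\in\g$ on the two factors. Then
\[
d(xt^n)=\varphi_n\,x_2\Omega,\qquad
\varphi_n=\sum_{0<i<n}t_1^it_2^{n-i}.
\]
Hence
$\square(xt^n)=\frac{n-1}2\sum_a[z_a,[x,z_a]]t^n=\frac{n-1}2\,xt^n$, as
required.

Next let $X=xt^m$, $Y=yt^n$, $P=x_1y_2\Omega$ and $Q=y_1x_2\Omega$.
Invariance of $\Omega$ gives $y_2x_2\Omega=-P$ and $x_2y_2\Omega=-Q$. Using
\eqref{bd}, we get
\begin{align*}
\square(X\wedge Y)&-\square X\wedge Y-X\wedge\square Y
=d[X,Y]-X\cdot dY+Y\cdot dX\\
&=(\varphi_{m+n}-t_1^m\varphi_n-t_2^n\varphi_m)P
 -(\varphi_{m+n}-t_2^m\varphi_n-t_1^n\varphi_m)Q\\
&=t_1^mt_2^nP-t_1^nt_2^mQ=\sum_a[z_a,X]\wedge[z_a,Y].
\end{align*}
The operator $\frac12(E+\sum z_a^2)$ has the same cross term.
\end{proof}

Let $\Har^q\subset B$ be the $\g$-module of harmonic $q$-cochains.

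\begin{prop}\label{split}
Let $U$ be any $\g$-module, with $t\g[t]$ acting by zero. Then
\[
\HH^n(\Cur\g,M_U)\simeq\HH^n(\g[t],U)
\simeq\bigoplus_q\HH^{n-q}(\g,\Har^q\otimes U).
\]
\end{prop}

\begin{proof}
The subspace $1\otimes U\subset M_U$ is a $\g[t]$-submodule. The cochains
with values in it form a subcomplex of the basic complex. This subcomplex is
complementary to the image of $\pa$, because $\pa$ is monic in $\pa_M$. This
gives the first isomorphism.

Further, $C^\bullet(\g[t],U)$ is the total complex of
$C^\bullet(\g,B\otimes U)$. Since $d^*$ commutes with $\g$, it defines, with
the usual sign, a homotopy from $\square$ to zero on the total complex. So
only $\ker\square$ contributes.
\end{proof}

We will use the classical formulas \cite{CE}
\begin{equation}\label{ce}
\HH^\bullet(\g,V)\simeq\HH^\bullet(\g,\CC)\otimes V^\g,\qquad
\HH^\bullet(\g,\CC)\simeq\bigl({\textstyle\bigwedge^\bullet}\g^*\bigr)^\g,
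\end{equation}
where $V$ is a direct sum of finite-dimensional $\g$-modules.

\subsection{Trivial coefficients}

\begin{thm}\label{curtriv}
\begin{enumerate}
\item The inclusion of $C^\bullet(\g,\CC)$ in the basic complex, as the part
of degree zero in the $\la_i$, induces
\[
\wti\HH^\bullet(\Cur\g,\CC)\simeq\HH^\bullet(\g,\CC)
\simeq\bigl({\textstyle\bigwedge^\bullet}\g^*\bigr)^\g.
\]
\item $\HH^q(\Cur\g,\CC)\simeq\HH^q(\g,\CC)\oplus\HH^{q+1}(\g,\CC)$ for
$q\ge0$.
\end{enumerate}
\end{thm}

\begin{proof}
The basic complex is $C^\bullet(\g[t],\CC)$. By Lemma~\ref{gar}, a
$\g$-invariant harmonic element of $B$ is annihilated by $E$, so it is a
constant. Part 1 follows from Proposition~\ref{split} with $U=\CC$ and from
\eqref{ce}. Since $\pa$ raises the degree in the $\la_i$, Part 2 follows
from Lemma~\ref{triv}.
\end{proof}

\subsection{Coefficients in a current module}

From now on $\g$ is simple, with Cartan subalgebra $\h$, simple roots
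$\al_i$, highest root $\vartheta$ and half sum of positive roots $\rho$. Put
$\kappa(\mu)=(\mu,\mu+2\rho)$. On the finite-dimensional irreducible module
$V(\La)$, the Casimir element acts by $\kappa(\La)$. Every weight
$\mu\ne\La$ of $V(\La)$ has $\kappa(\mu)<\kappa(\La)$
\cite[\S\S13.4, 22.3]{H1}.

The hyperplanes $(\xi,\al)=n$, where $\al$ is a root and $n\in\ZZ$, cut the
real span of the roots into open \emph{alcoves}. The reflections in them
generate the affine Weyl group $\widehat W$, which permutes the alcoves
simply transitively. The fundamental alcove $\mathcal A_0$ is given by
$(\xi,\al_i)>0$, $(\xi,\vartheta)<1$. The length $\ell(\sigma)$ of
$\sigma\in\widehat W$ is the number of hyperplanes separating $\mathcal A_0$
from $\sigma\mathcal A_0$ \cite[Chapter 4]{H2}.

We have $(2\rho,\al_i)=(\al_i,\al_i)$, and $\kappa(\vartheta)=1$ gives
$(2\rho,\vartheta)=1-(\vartheta,\vartheta)$. So $2\rho\in\mathcal A_0$, and
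its mirror images in the walls of $\mathcal A_0$ are $2\rho-2\al_i$ and
$2\rho+2\vartheta$. Applying $\sigma$, we see that the reflection in a wall
$(\xi,\al)=n$ of $\sigma\mathcal A_0$ acts by
\begin{equation}\label{mirror}
\sigma(2\rho)\mapsto\sigma(2\rho)\pm2\al .
\end{equation}

For a dominant integral weight $\La$, put $\ell(\La)=\ell(\sigma)$ if
$2(\La+\rho)=\sigma(2\rho)$, and $\ell(\La)=+\infty$ if there is no such
$\sigma$. This is the function used in \cite{BKV}. There the condition is
written $\La=\overline{\sigma(\widehat\rho)-\widehat\rho}$; the substitution
$\xi=2\la$ turns the action of $\widehat W$ on weights $\la$ of level
$h^\vee=1/(\vartheta,\vartheta)$ into the action above.

\begin{lm}[Garland--Lepowsky]\label{gl}
$\Har^q\simeq\bigoplus_{\ell(\La)=q}V(\La)$.
\end{lm}

\begin{proof}
Choose a basis of $\g$ consisting of $\h$-weight vectors $x_\al$, where
$\al=0$ is repeated $\dim\h$ times. Consider a non-zero monomial $\omega$ in
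the $x_\al t^n$, of $t$-degree $w$ and weight $\mu$. Decompose the part of
$B$ of $t$-degree $w$ into irreducible modules. If $\omega$ has a non-zero
component in a summand $V(\La)$, then Lemma~\ref{gar} and $\square\ge0$ give
$w\ge\kappa(\La)\ge\kappa(\mu)$. Thus every monomial satisfies
\begin{equation}\label{ineq}
w\ge\kappa(\mu).
\end{equation}
Call $\omega$ \emph{extremal} if equality holds. In that case $\La=\mu$ for
all its components, so $\omega$ is a harmonic highest weight vector.
Conversely, a harmonic highest weight vector has $w=\kappa(\mu)$, so it is a
combination of extremal monomials. It remains to list these monomials.

Let $\omega$ be extremal and put $\xi=2(\mu+\rho)$, so that
\[
\kappa(\mu\pm\al)=\kappa(\mu)\pm(\xi,\al)+(\al,\al).
\]
Apply \eqref{ineq} to $\omega$ with the factor $x_\al t^n$ deleted or
inserted. For $n\ge1$ this gives
\begin{align*}
n&\le(\xi,\al)-(\al,\al)&&\text{if $x_\al t^n$ occurs in $\omega$},\\
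n&\ge(\xi,\al)+(\al,\al)&&\text{if it does not}.
\end{align*}
So $(\xi,\al)$ is never a positive integer. As $\xi$ is strictly dominant,
it lies in an alcove $\mathcal A$ of the dominant chamber. Moreover,
$\omega$ is the product $\omega_{\mathcal A}$ of all $x_\al t^n$ with
$0<n<(\xi,\al)$. This product depends only on $\mathcal A$, and has one
factor for each hyperplane separating $\mathcal A$ from $\mathcal A_0$.

Conversely, we claim that for each dominant alcove
$\mathcal A=\sigma\mathcal A_0$ the monomial $\omega_{\mathcal A}$ is
extremal, with $\xi=\sigma(2\rho)$. This holds for
$\omega_{\mathcal A_0}=1$. Follow a generic segment from $\mathcal A_0$ to
$\mathcal A$. It crosses walls $(\cdot,\al)=n$ with $\al>0$, $n\ge1$, one at
a time and in the direction of increasing $(\cdot,\al)$. At such a crossing
the monomial gains the factor $x_\al t^n$, so $\xi$ becomes $\xi+2\al$. By
\eqref{mirror} this is the mirror image of $\xi$. The midpoint lies on the
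wall, so $n=(\xi+\al,\al)=\kappa(\mu+\al)-\kappa(\mu)$. Hence the new
monomial is extremal, and the claim follows by induction.
\end{proof}

\begin{thm}\label{curmod}
For every $\g$-module $U$,
\[
\HH^n(\Cur\g,M_U)\simeq\HH^n(\g[t],U)
\simeq\bigoplus_{\ell(\La)\le n}\HH^{n-\ell(\La)}(\g,V(\La)\otimes U).
\]
If $U$ is finite-dimensional and irreducible, and $\La^*$ is the highest
weight of $U^*$, this space is $\HH^{n-\ell(\La^*)}(\g,\CC)$. In particular,
it is zero when $\ell(\La^*)=+\infty$.
\end{thm}

\begin{proof}
Combine Proposition~\ref{split} with Lemma~\ref{gl}. For the second
statement use \eqref{ce} and Schur's lemma.
\end{proof}

\begin{remark}\label{false}
According to \cite[Theorem 8.2]{BKV}, this cohomology vanishes whenever $U$
is irreducible and infinite-dimensional. The argument there applies
\eqref{ce} to arbitrary modules, and the conclusion fails already for
$\g=\mathfrak{sl}_2$. Let $Z$ be the Verma module of highest weight $0$,
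with generator $z$. Its maximal submodule $U$ is the irreducible Verma
module of highest weight $-2$. The map $a\mapsto az$ is a $1$-cocycle with
values in $U$. If it were the coboundary of $u\in U$, then $z-u$ would be a
non-zero invariant vector. This is impossible, since the lowering operator
is injective on $Z$. Thus $\HH^1(\g,U)\ne0$, and this space is the summand
$\La=0$ of $\HH^1(\Cur\g,M_U)$.
\end{remark}

\end{document}
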